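\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Bh}{\widehat{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Gluing Sheaves of Cherednik Algebras via Taylor Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Vit19} Vitanov recovers Etingof's sheaf of Cherednik algebras $\mc H_{1,c,X,G}$ from the sheaves of flat sections which Gel'fand--Kazhdan formal geometry attaches to the orbit type strata of a complex $G$-manifold $X$. In this note we give a short proof of that theorem, for numerical as well as formal $c$. An operator written in Dunkl monomials belongs to the Cherednik algebra exactly when its coefficients have no poles, and this can be read off from a single Taylor expansion. One argument therefore handles strata of every codimension. We also show that the gluing conditions become independent of charts when all equivariant formal frames are used in place of the frames of the normal bundle.
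\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of Vitanov's gluing theorem \cite[Theorem 6.3]{Vit19} for the sheaf of Cherednik algebras $\mc H_{1,c,X,G}$ introduced in \cite{Eti04}. Here $X$ is a complex manifold and $G$ is a finite group of automorphisms. Each orbit type stratum of $X$ carries a flat bundle whose fibre is a completed rational Cherednik algebra. One starts with the flat sections on the principal stratum and attaches those on the other strata in order of increasing codimension, requiring that Taylor expansions match. The theorem says that the result is $\mc H_{1,c,X,G}$. For formal $c$ this constructs a deformation of $\mc D_X\rtimes G$ by formal geometry, which is applied in \cite{Vit20a,Vit20b}. We state it in full as Theorem \ref{main}.

The proof in \cite{Vit19}, the only one we know of, has several stages. A Harish-Chandra module structure is verified by commutator computations in the rational Cherednik algebra. Flat sections are determined through recursions for their coefficients and an induction on the filtration. The gluing is then done by one method in codimension one and by another in higher codimension, with the help of the PBW theorem and of induction functors for sheaves of algebras.

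We work throughout with operators that have poles, and write them in Dunkl monomials. Three observations then suffice.
\begin{enumerate}
\item An equivariant change of variables multiplies the equation of each reflection hyperplane by a unit, so it changes Dunkl operators only by terms without poles. This gives the Harish-Chandra structure.
\item A flat section is determined by its values on translation frames, and there flatness is just Taylor's formula.
\item A meromorphic function with poles along hyperplanes through the origin is holomorphic as soon as its expansion at the origin has no pole. This gives the gluing in all codimensions at once.
\end{enumerate}
Apart from elementary complex analysis, the proof uses only Cartan's linearization lemma and the commutativity of Dunkl operators. It uses no result of \cite{Vit19}.

One point of the original construction needs a correction. Vitanov uses formal frames of the normal bundle of a stratum and carries them to $X$ by a linearizing chart. The resulting gluing condition depends on the chart (Remark \ref{charts}), and this affects the restriction maps. We prove the theorem for his frames, with his algebras of glued pairs and with the restriction maps which those algebras force. The same proof applies to the torsor of all equivariant formal frames, for which no dependence on charts arises.

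The construction and the statement are Vitanov's, as is the use of Riemann's extension theorem in codimension at least two. Formal frames and localization come from \cite{GK71,BK04}, and Corollary \ref{principal} is classical. Lemma \ref{normalform} is the usual argument for the PBW theorem \cite{EG02,EM10}; for local presentations of the sheaf see \cite{BM14}. The matrices in Lemma \ref{entries} are the centralizer construction of \cite{BE09} and \cite[Proposition 2.16]{Eti04}. Etingof's proof of the global PBW theorem already tests a local statement on formal neighbourhoods of points. Completions along strata occur in \cite{Wil10,Los12}, and descriptions of Hecke algebras by conditions on poles occur in \cite{GKV97}.

\section{Preliminaries}

Throughout, $X$ has dimension $n$, and no element $g\neq1$ of $G$ acts trivially on a connected component of $X$. The dense open set where $G$ acts freely is denoted by $\mathring X$. Sheaves on $X/G$ are evaluated on $G$-invariant open subsets of $X$.

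The parameter $c$ takes values in a finite-dimensional commutative $\CC$-algebra $R$. Functions and operators have coefficients in $R$, while charts and frames are defined over $\CC$. We omit $R$ from the notation. The numerical case is $R=\CC$, and the formal case will follow by passing to a limit.

\subsection*{The sheaf of Cherednik algebras}
Consider the pairs $(g,Y)$ with $g\in G$ and $Y$ a component of $X^g$ of codimension one. Let $c$ be a $G$-invariant function of such pairs. Let $\lambda_{g,Y}$ be the eigenvalue of $g$ on the conormal bundle of $Y$, and put $\kappa_{g,Y}=2c(g,Y)/(1-\lambda_{g,Y})$. Define a sheaf of algebras on $X/G$ by
\[
\mc E(U)=\mc D_X(U\cap\mathring X)\rtimes G .
\]
A \emph{Dunkl operator} for a holomorphic vector field $v$ on $U$ is a locally finite sum
\[
v+\sum_{(g,Y)}\kappa_{g,Y}\,f_{g,Y}\,(g-1)\in\mc E(U),
\]
where $f_{g,Y}$ is holomorphic off $Y$, and $f_{g,Y}-v(h)/h$ is holomorphic for every local equation $h$ of $Y$.

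\begin{definition}[\cite{Eti04}]
$\mc H=\mc H_{1,c,X,G}$ is the subsheaf of algebras of $\mc E$ generated locally by $\OO_X$, $G$ and the Dunkl operators. It is filtered by giving the Dunkl operators degree $1$ and the other generators degree $0$.
\end{definition}

\subsection*{Dunkl monomials}
Let $K\subset\GL(V)$ be a finite group, $V=\CC^n$. Choose linear coordinates $z=(x,y)$, with $x$ on $V^K$ and $y$ on its invariant complement, and write $\partial_i=\partial/\partial z_i$. For each complex reflection $s\in K$ choose a linear equation $\alpha_s$ of its hyperplane. It depends only on $y$, and $s(\alpha_s)=\lambda_s\alpha_s$ with $\lambda_s\neq1$. Given a class function $c$ on the reflections, put $\kappa_s=2c(s)/(1-\lambda_s)$. Put $\Delta=\prod_s\alpha_s$.

Let $B$ be a ring of one of the following kinds:
\begin{itemize}
\item $\OO(U)$, with $U\subset V$ open and $K$-invariant;
\item $\OO(U)[[y]]$, with $U\subset V^K$ open;
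\item $\OO(\Omega)[[z]]$, with $\Omega$ open in a parameter space $\CC^m$, $m\geq0$.
\end{itemize}
Both $K$ and the $\partial_i$ act on $B$. Each $\alpha_s$ is a non-zero-divisor in $B$ and divides $f-s(f)$ for all $f\in B$. In particular,
\begin{equation}\label{eigen}
s(f)=\lambda_sf\quad\Longrightarrow\quad f\in\alpha_sB .
\end{equation}
Let $E(B)=\bigoplus_{\beta\in\mathbb N^n,\,k\in K}B[\Delta^{-1}]\,\partial^\beta k$ be the skew group algebra of differential operators with coefficients in $B[\Delta^{-1}]$. For a vector field $v=\sum v_i\partial_i$ with $v_i\in B$, set
\[
T_v=v+\sum_s\kappa_s\frac{v(\alpha_s)}{\alpha_s}(s-1),\qquad T_i=T_{\partial_i},
\]
so that $T_v=\sum v_iT_i$. The theorem of Dunkl and Opdam states that $[T_i,T_j]=0$; see \cite{DO03}, or \cite[Theorem 2.15]{EM10} for a proof of a few lines. This identity is polynomial in $c$, so it holds over $R$. Let $H(B)\subset E(B)$ be the subalgebra generated by $B$, $K$ and the $T_i$.

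\begin{lemma}\label{normalform}
Every $D\in E(B)$ is uniquely a finite sum $\sum f_{\beta k}T^\beta k$ with $f_{\beta k}\in B[\Delta^{-1}]$. It lies in $H(B)$ if and only if all $f_{\beta k}$ lie in $B$.
\end{lemma}

\begin{proof}
The first claim holds because $T^\beta k=\partial^\beta k$ modulo operators of lower order. For the second, note that $M=\bigoplus B\,T^\beta k$ contains $1$ and lies in $H(B)$. So it suffices to see that $M$ is stable under left multiplication by the generators. For $B$ this is clear. For $k\in K$ it follows from $kT_ik^{-1}=T_{k(\partial_i)}$. For $T_i$ it then follows from the commutativity of the $T_j$ and from
\[
[T_i,f]=\partial_if+\sum_s\kappa_s\,\partial_i(\alpha_s)\,\frac{s(f)-f}{\alpha_s}\,s\ \in\ B\rtimes K,\qquad f\in B.\qedhere
\]
\end{proof}

We call the $f_{\beta k}$ the \emph{coefficients} of $D$. The algebra
\[
A=H(\CC[[z]])
\]
is the degree-wise completion of the rational Cherednik algebra $H_{1,c}(V,K)$, in its Dunkl representation. Since $T_i=\partial_i$ in the $x$-directions, $A$ is the completed tensor product of the Weyl algebra in $x$ and the Cherednik algebra in $y$. In \cite{Vit19} it is called $\mc A^K_{n-l,l}$, where $l$ is the codimension of $V^K$.

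\begin{lemma}\label{poles}
Let $W\subset V$ be a convex $K$-invariant open neighbourhood of $0$. If the Taylor expansion at $0$ of $D\in E(\OO(W))$ lies in $A$, then $D\in H(\OO(W))$.
\end{lemma}

\begin{proof}
Taylor expansion fixes $T_i$ and $K$, so it acts on $D$ coefficient by coefficient. By Lemma \ref{normalform} we must show that $h\in\OO(W)$ is divisible by $\Delta^N$ whenever its Taylor series $\hat h$ is. Suppose a linear form $\alpha\neq0$ divides $\hat h$. The restriction of $h$ to the connected set $W\cap\ker\alpha$ has zero Taylor series at $0$, and hence vanishes. Thus $h/\alpha$ is holomorphic on $W$, with Taylor series $\hat h/\alpha$. Now remove the linear factors of $\Delta^N$ one at a time.
\end{proof}

\section{Orbit type strata and slices}

A \emph{stratum} is a connected component $\Sigma$ of the set of points with a given stabilizer $K$. A \emph{slice} at $p\in\Sigma$ consists of a $K$-invariant open neighbourhood $W$, with $gW\cap W=\varnothing$ for $g\notin K$, and a $K$-equivariant chart. The chart is required to identify $(W,p)$ with a convex open neighbourhood of $0$ in a representation $V\cong T_pX$. Cartan's lemma \cite{Car57} says that a finite group of biholomorphisms can be linearized near a fixed point, so arbitrarily small slices exist. The \emph{codimension} of the slice is the codimension $l$ of $\Sigma$.

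Stabilizers of points of $W$ lie in $K$. Hence $\Sigma\cap W=W^K:=W\cap V^K$. A point $w\in W\setminus W^K$ lies on a stratum of smaller codimension, because $V^{G_w}$ contains both $V^K$ and $w$. It follows that the union $F^l(X)$ of the strata of codimension at most $l$ is open and $G$-invariant. We have $F^0(X)=\mathring X$, $F^n(X)=X$ and, for $l\geq1$,
\[
GW\subset F^l(X),\qquad GW\cap F^{l-1}(X)=G(W\setminus W^K).
\]
The pairs $(g,Y)$ for which $Y$ meets $W$ correspond to the reflections $s\in K$, with $Y\cap W=W\cap\ker\alpha_s$. So $c$ defines a class function on the reflections of $K$. This function and the representation $V$ are constant along $\Sigma$, and we use the same $V$ for all slices on $\Sigma$.

Put $\mathring W=W\cap\mathring X$. This set is connected, so a differential operator on it has bounded order, and $\mc D_X(\mathring W)\rtimes K=E(\OO(\mathring W))$. Let $e$ be the characteristic function of $W$ on $GW$, and let $a,b$ run through fixed representatives of $G/K$. We have $\sum_aaea^{-1}=1$, and $ege=0$ for $g\notin K$. The elements $aeb^{-1}$ are therefore matrix units, and
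\[
D\longmapsto(D_{ab}),\qquad D_{ab}=e\,a^{-1}Db\,e,
\]
is an isomorphism of algebras $\mc E(GW)\to\Mat_{G/K}E(\OO(\mathring W))$.

\begin{lemma}\label{entries}
Let $U\subset W$ be open and $K$-invariant. An element $D\in\mc E(GW)$ restricts to a section of $\mc H$ on $GU$ if and only if the coefficients of all $D_{ab}$ extend holomorphically over $U$. In particular,
\[
\mc H(GW)=\Mat_{G/K}H(\OO(W)),
\]
and the filtration of $\mc H$ is the filtration by order.
\end{lemma}

\begin{proof}
Both conditions are local on $U/K$. By Lemma \ref{normalform} it suffices to show, for every $U$, that $\OO(GU)$, $G$ and the Dunkl operators on $GU$ generate $\Mat_{G/K}H(\OO(U))$.

The algebra they generate contains the matrix units, $e\,\OO(U)$ and $eK$. It also contains $eT_i$, which is a Dunkl operator for $e\partial_i$. This gives one inclusion.

Conversely, elements of $\OO(GU)\rtimes G$ have entries in $\OO(U)\rtimes K$. Let $D$ be a Dunkl operator. Since $c$ is invariant, $D'=a^{-1}Da$ is a Dunkl operator too, say for the vector field $v$. On $U$ only the reflections of $K$ contribute poles to $D'$, so $eD'-eT_v\in e(\OO(GU)\rtimes G)$. Hence $D_{ab}=eD'a^{-1}be$ lies in $H(\OO(U))$.

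Finally, Dunkl operators have order at most one, and an operator of order at most $d$ involves only monomials $T^\beta k$ with $|\beta|\leq d$. So the two filtrations agree.
\end{proof}

\section{Harish-Chandra torsors of equivariant frames}

Fix a stratum $\Sigma$ with stabilizer $K$. A \emph{frame} at $p\in\Sigma$ is a $K$-equivariant isomorphism from the formal neighbourhood of $0$ in $V$ to that of $p$ in $X$. The frames form a torsor over $\Sigma$ under the group $\Aut^K$ of equivariant automorphisms of the formal disc. In a slice $W$, a frame is an equivariant map $\varphi=(\varphi_1,\dots,\varphi_n)\in\CC[[z]]^n$ with $\varphi(0)\in W^K$ and with invertible Jacobian matrix.

Call $\varphi$ \emph{normal} for $W$ if it has the form $(f(x),M(x)y)$. The normal frames are the formal frames of the normal bundle of $\Sigma$, carried to $X$ by the chart of $W$. They are the ones used in \cite{Vit19}.

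\emph{In what follows one may work either with all frames or, on each slice, with its normal frames only.} Both classes have the following properties, and we need no others.
\begin{enumerate}
\item[(F1)] The translations $z\mapsto u+z$, $u\in W^K$, are frames.
\item[(F2)] If $\varphi$ and $\psi$ are frames at the same point, so is $(1-t)\varphi+t\psi$, for every $t\in\CC$ for which its Jacobian matrix is invertible.
\end{enumerate}

A \emph{holomorphic family} of frames in $W$ is an element $\varphi\in C^n$, where $C=\OO(\Omega)[[z]]$, that is a frame at each point of $\Omega$. As the Jacobian matrix is invertible, a vector field $\sum v_i\partial_i$ with $v_i\in C$ is determined by its values on the $\varphi_j$, and these can be prescribed freely. For a coordinate $t$ on $\Omega$, define the vector field $v_t$ by
\[
v_t(\varphi_j)=\partial_t\varphi_j\qquad(j=1,\dots,n).
\]
It is $K$-invariant because $\varphi$ is equivariant, and by the chain rule it does not depend on the chart. The Gel'fand--Kazhdan connection form is given by $\omega(\partial_t)=-v_t$.

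Put $\Bh=\OO(W^K)[[y]]$. Expansion in $y$ embeds $\OO(W)$ in $\Bh$, and hence $E(\OO(W))$ in $E(\Bh)$.

\begin{proposition}\label{change}
For a holomorphic family of frames $\varphi$, change of variables defines an algebra homomorphism $\varphi^*:E(\Bh)\to E(C)$. It maps $H(\Bh)$ into $H(C)$, and
\begin{equation}\label{flat}
\partial_t(\varphi^*D)=[v_t,\varphi^*D]\qquad\text{for all }D\in E(\Bh).
\end{equation}
\end{proposition}

\begin{proof}
The $y$-components of $\varphi$ have no constant term, so substitution defines an equivariant ring homomorphism $\varphi^*:\Bh\to C$. By \eqref{eigen}, $\varphi^*\alpha_s=\epsilon_s\alpha_s$ for some $\epsilon_s\in C$. The linear part of $\varphi^*\alpha_s$ is nonzero at every point of $\Omega$, so $\epsilon_s$ is a unit. Hence $\varphi^*$ extends to $\Bh[\Delta^{-1}]\to C[\Delta^{-1}]$.

Define vector fields $\xi_i$ by $\xi_i(\varphi_j)=\delta_{ij}$. Evaluation on the $\varphi_j$ shows that they commute and transform under $K$ like the $\partial_i$. The chain rule gives $\xi_i(\varphi^*f)=\varphi^*(\partial_if)$. So $\partial_i\mapsto\xi_i$ and $k\mapsto k$ extend $\varphi^*$ to $E(\Bh)$. Moreover
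\[
\varphi^*T_i=\xi_i+\sum_s\kappa_s\frac{\xi_i(\epsilon_s\alpha_s)}{\epsilon_s\alpha_s}(s-1)
=T_{\xi_i}+\sum_s\kappa_s\frac{\xi_i(\epsilon_s)}{\epsilon_s}(s-1)\ \in\ H(C),
\]
which proves $\varphi^*H(\Bh)\subset H(C)$.

To prove \eqref{flat}, we check that the derivation $\nabla=\partial_t-\ad v_t$ of $E(C)$ kills the images of the generators. It kills $\varphi^*f$ for $f\in\Bh[\Delta^{-1}]$, by the chain rule. It kills $K$, since $v_t$ is invariant. Applying $\nabla$ to $[\xi_i,\varphi_j]=\delta_{ij}$ shows that the vector field $\nabla\xi_i$ annihilates every $\varphi_j$. So $\nabla\xi_i=0$.
\end{proof}

The same computation, with $\CC[[z]]$ in place of $\Bh$, shows that $\Aut^K$ preserves $A$. Also, if $v$ is a $K$-invariant formal vector field, then $\alpha_s$ divides $v(\alpha_s)$ by \eqref{eigen}, and so
\begin{equation}\label{moment}
v=T_v+\sum_s\kappa_s\frac{v(\alpha_s)}{\alpha_s}(1-s)\ \in\ A .
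\end{equation}
Thus $A$ is a Harish-Chandra module for the pair formed by the invariant formal vector fields and $\Aut^K$, the vector fields acting by commutators. For vector fields tangent to the normal frames, \eqref{moment} is the formula that defines the map $\Phi_c$ in \cite[Section 4]{Vit19}. On normal frames, therefore, $d+\ad\omega$ is the connection used there.

\section{Localization along the strata}

\begin{definition}
A \emph{flat section} over an open set $U\subset\Sigma$ is a map $\sigma$ from the frames at points of $U$ to $A$ with the following properties. Its order is bounded locally on $U$. Along every holomorphic family $\varphi$, the components of $\sigma(\varphi)$ with respect to the monomials $z^\mu T^\beta k$ are holomorphic, and
\[
\partial_t\,\sigma(\varphi)=[v_t,\sigma(\varphi)]
\]
for every coordinate $t$ on the parameter space. Flat sections form a sheaf of algebras $\mc F_\Sigma$.
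\end{definition}

By Proposition \ref{change}, each $D\in H(\Bh)$ gives a flat section $\tau D:\varphi\mapsto\varphi^*D$ over $W^K$.

\begin{proposition}\label{localization}
The map $\tau:H(\Bh)\to\mc F_\Sigma(W^K)$ is an isomorphism of algebras.
\end{proposition}

\begin{proof}
A translation by $u\in W^K$ fixes each $\alpha_s$, and hence each $T_i$. The value of $\tau\bigl(\sum f_{\beta k}T^\beta k\bigr)$ on the frame $u+z$ is therefore $\sum f_{\beta k}(u+x,y)T^\beta k$. In particular $\tau$ is injective.

Let $\sigma$ be flat, and write $\sigma(u+z)=\sum f_{\beta k}(u;x,y)T^\beta k$. The sum is locally finite in $u$, hence finite, as $W^K$ is connected. For this family $v_{u_i}=\partial/\partial x_i$, which commutes with $K$ and with all $T_j$. So flatness reads
\[
\frac{\partial f_{\beta k}}{\partial u_i}=\frac{\partial f_{\beta k}}{\partial x_i},
\qquad\text{whence}\qquad
f_{\beta k}(u;x,y)=\sum_\mu\frac{x^\mu}{\mu!}\,\partial_u^\mu f_{\beta k}(u;0,y).
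\]
Put $D=\sum f_{\beta k}(\,\cdot\,;0,y)T^\beta k\in H(\Bh)$. Then the flat section $\rho=\sigma-\tau D$ vanishes on all translations.

Let $\psi$ be any frame at $u$. By (F2), $\varphi=(1-t)(u+z)+t\psi$ is a holomorphic family over the complement $\Omega$ of a finite subset of $\CC$, and $0,1\in\Omega$. We have $\partial_t\rho(\varphi)=[v_t,\rho(\varphi)]$, and $\rho(\varphi)=0$ at $t=0$. Differentiating repeatedly, we see that all $t$-derivatives of $\rho(\varphi)$ vanish at $t=0$. Since $\Omega$ is connected, $\rho(\varphi)=0$ identically. At $t=1$ this gives $\rho(\psi)=0$. Hence $\sigma=\tau D$.
\end{proof}

In particular, the two classes of frames give the same algebra of flat sections over a slice. Flat sections are automatically equivariant under changes of frame, and each of their components depends holomorphically on a finite jet of the frame. So $\mc F_\Sigma$ is the localization of $A$ in the sense of \cite{BK04}.

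On the principal stratum we have $K=1$ and $H(\Bh)=\mc D_X(W)$. Every frame is normal there, and $\tau$ involves no choice of chart. This gives the following.

\begin{corollary}\label{principal}
Taylor expansion is a $G$-equivariant isomorphism from $\mc D_{\mathring X}$ to the sheaf $\mc F_{\mathring X}$ of flat sections on $\mathring X$.
\end{corollary}

\section{Gluing of the localization sheaves}

\subsection{The gluing conditions}
We define presheaves of algebras $\mc S_l$ on $F^l(X)/G$ recursively, starting from $\mc S_0=\mc F_{\mathring X}\rtimes G$. Let $l\geq1$, and suppose that $\mc S_{l-1}$ has been defined and extends $\mc S_0$. By Corollary \ref{principal}, a section $q$ of $\mc S_{l-1}$ determines an operator on the principal stratum, that is, a section $D_q$ of $\mc E$.

\begin{definition}\label{pairs}
Let $W$ be a slice of codimension $l$, at a point of a stratum $\Sigma$ with stabilizer $K$. A \emph{glued pair} on $W$ is an element
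\[
(q,\sigma)\in\mc S_{l-1}\bigl(GW\cap F^{l-1}(X)\bigr)\times\Mat_{G/K}\mc F_\Sigma(W^K)
\]
such that, for all $a$ and $b$,
\begin{enumerate}
\item[i)] $(D_q)_{ab}\in E(\OO(W))$, that is, its only singularities are poles along the reflection hyperplanes;
\item[ii)] $\varphi^*(D_q)_{ab}=\sigma_{ab}(\varphi)$ for every frame $\varphi$ over $W^K$.
\end{enumerate}
The glued pairs form an algebra $\mc P(W)$.
\end{definition}

The matrix algebra here is the induced algebra $\CC G\otimes_{\CC K}\mc F_\Sigma(W^K)\otimes_{\CC K}\CC G$, with $\sigma$ corresponding to $\sum a\otimes\sigma_{ab}\otimes b^{-1}$. With normal frames, $\mc P(W)$ is thus the algebra assigned to $GW$ in \cite[Section 6]{Vit19}. Condition i) is stated there only for $l=1$; we shall see that it is automatic for $l\geq2$.

By ii), $\sigma$ is determined by $q$, so we may regard $\mc P(W)$ as a subalgebra of $\mc S_{l-1}(GW\cap F^{l-1}(X))$. For an invariant open set $U\subset F^l(X)$ we put
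\[
\mc S_l(U)=\left\{q\in\mc S_{l-1}\bigl(U\cap F^{l-1}(X)\bigr)\ \middle|\
\begin{array}{l}q\text{ restricts to an element of }\mc P(W)\\ \text{for every slice }W\subset U\text{ of codimension }l\end{array}\right\}.
\]
This presheaf restricts to $\mc S_{l-1}$ on $F^{l-1}(X)$, which contains no slice of codimension $l$. We filter it by the order of the flat sections on $\mathring X$. The sheaf $\mc H$ has played no part in the construction.

\subsection{The gluing theorem}

\begin{theorem}\label{main}
With either class of frames, the following hold.
\begin{enumerate}
\item[a)] For $0\leq l\leq n$, $\mc S_l$ is a sheaf, and $q\mapsto D_q$ is an isomorphism of sheaves of filtered algebras $\mc S_l\to\mc H_{1,c,F^l(X),G}$.
\item[b)] For $l\geq1$, $\mc S_l$ extends $\mc S_{l-1}$, and $\mc S_l(GW)=\mc P(W)$ for every slice $W$ of codimension $l$, the restriction to $GW\cap F^{l-1}(X)$ being $(q,\sigma)\mapsto q$. These properties determine the sheaf $\mc S_l$ up to a unique isomorphism that is the identity on $F^{l-1}(X)$.
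\item[c)] For $l\geq2$, every section of $\mc S_{l-1}$ on $U\cap F^{l-1}(X)$ extends uniquely to a section of $\mc S_l$ on $U$. In particular, condition i) is then automatic.
\end{enumerate}
Consequently $\mc S=\mc S_n$ is a sheaf on $X/G$ with $\mc S\cong\mc H_{1,c,X,G}$ and $\mc S|_{F^l(X)}=\mc S_l$ for all $l$.
\end{theorem}

\begin{proof}
We use induction on $l$. On $\mathring X$ we have $\mc H=\mc D_{\mathring X}\rtimes G$, so the case $l=0$ is Corollary \ref{principal}. Let $l\geq1$, and identify $\mc S_{l-1}$ with $\mc H|_{F^{l-1}(X)}\subset\mc E$ by $q\mapsto D_q$. We claim that for each slice $W$ of codimension $l$,
\begin{equation}\label{key}
\mc P(W)=\mc H(GW)\qquad\text{inside }\mc E(GW).
\end{equation}

If $D\in\mc H(GW)$, its entries lie in $H(\OO(W))$ by Lemma \ref{entries}. The restriction of $D$ to $F^{l-1}(X)$ and the matrix of flat sections $(\tau D_{ab})$ then form a glued pair.

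Conversely, let $(q,\sigma)$ be a glued pair. By i), $(D_q)_{ab}\in E(\OO(W))$. Condition ii) for the frame $\varphi(z)=z$ says that the Taylor expansion of $(D_q)_{ab}$ at $0$ lies in $A$. So $(D_q)_{ab}\in H(\OO(W))$ by Lemma \ref{poles}, and $D_q\in\mc H(GW)$ by Lemma \ref{entries}. This proves \eqref{key}.

By \eqref{key}, $\mc S_l(U)$ consists of those $D\in\mc E(U)$ that lie in $\mc H$ on $U\cap F^{l-1}(X)$ and on each set $GW$, for $W\subset U$ a slice of codimension $l$. These sets cover $U$, so $\mc S_l(U)=\mc H(U)$. Taylor expansion preserves order, so the filtrations agree by Lemma \ref{entries}. This proves a). Together with \eqref{key} it also gives $\mc S_l(GW)=\mc P(W)$.

The sets $GW$ and the invariant open subsets of $F^{l-1}(X)$ form a basis of the topology of $F^l(X)/G$. Any sheaf with the properties in b) embeds by restriction in the direct image of $\mc S_{l-1}$, and on this basis its image is that of $\mc S_l$. So it is isomorphic to $\mc S_l$. An isomorphism that is the identity on $F^{l-1}(X)$ commutes with the two embeddings, and is therefore unique. This proves b).

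For c), let $D\in\mc H(U\cap F^{l-1}(X))$, and let $W\subset U$ be a slice of codimension $l\geq2$. By Lemma \ref{entries}, the coefficients of the $D_{ab}$ are holomorphic on $W\setminus W^K$. By Riemann's second extension theorem they are holomorphic on $W$. Hence $D\in\mc H(GW)$ for every such $W$, and $D\in\mc H(U)$.
\end{proof}

Now let $c$ be formal, with values in the maximal ideal $\mathfrak m$ of $\CC[[\hbar]]=\CC[[\hbar_1,\dots,\hbar_r]]$. The sheaves $\mc H$, $\mc F_\Sigma$ and $\mc S_l$ are then the inverse limits of the corresponding sheaves over the rings $R=\CC[[\hbar]]/\mathfrak m^N$.

\begin{corollary}
Theorem \ref{main} holds for formal $c$, filtrations being understood modulo each power of $\mathfrak m$. The sheaf $\mc S$ is then a formal deformation of $\mc D_X\rtimes G$.
\end{corollary}

\begin{proof}
All maps above commute with reduction modulo powers of $\mathfrak m$, so the theorem passes to the limit. By Lemmas \ref{normalform} and \ref{entries}, replacing $T^\beta$ by $\partial^\beta$ identifies $\mc S(GW)$ with $(\mc D_X(GW)\rtimes G)[[\hbar]]$ as a $\CC[[\hbar]]$-module. Modulo $\mathfrak m$ we have $T_i=\partial_i$, and this identification becomes the natural isomorphism of algebras.
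\end{proof}

\begin{remark}\label{charts}
Let $W'\subset W$ be slices on the same stratum. When all frames are used, the gluing conditions do not involve the chart, and the restriction $\mc P(W)\to\mc P(W')$ simply restricts $q$ and $\sigma$. With normal frames, \cite{Vit19} uses this same formula. It is correct if the change of charts has the form $(f(x),M(x)y)$. Since $q$ determines $\sigma$, it agrees with our restriction map whenever it sends glued pairs to glued pairs.

It does not always do so. Take $X=\CC$ and $G=\{\pm1\}$, with the charts $y$ and $y'=y+y^3$ near $0$. They induce the same frame of the normal line, but in that frame the function $y'$ has the expansions $y+y^3$ and $y$ respectively. So the local isomorphisms in \cite[Proposition 5.10]{Vit19} need not agree on overlaps.

Nor can one always choose charts with transition maps of the above form. Let $G=\mathbb Z/2$ exchange the factors of $X=\mathbb P^1\times\mathbb P^1$. Given such charts along the diagonal, the projections $(x,y)\mapsto x$ would patch to an invariant retraction onto the diagonal. This would descend to a retraction onto the branch conic in $X/G=\mathbb P^2$, and its differential would split the tangent sequence of the conic. But by \cite{VdV59}, the tangent sequence of a smooth connected subvariety of projective space splits only if the subvariety is linear.

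With normal frames, then, the second member of a restricted pair must be recomputed from the first, as in our definition of $\mc S_l$. Theorem \ref{main} shows that no other change to the construction is needed.
\end{remark}

\end{document}
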